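# Non-uniqueness of planar minimal surfaces with light-like polygonal boundary in AdS₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a light-like polygon with spacelike diagonals in the boundary of five-dimensional anti-de Sitter space can bound more than one planar minimal surface with polynomial quartic differential. These are the surfaces that Alday and Maldacena associate to gluon scattering amplitudes. Our polygons have a symmetry of order four, which the stable surfaces we construct do not share. The proof combines a compactness theorem for renormalized surfaces with a second variation inequality near branch points.

**Contents.** Introduction. 1. Background material. 2. Existence with a cut-off. 3. Geometry of the minimal plane. 4. Stability near a branch point. 5. A polygon with several minimal planes.

## Introduction

Let $\Gamma$ be a closed polygon in Minkowski space $\mathbb R^{3,1}$ with light-like edges and spacelike diagonals. Minkowski space is an open subset of the boundary of $\mathrm{AdS}_5=\mathbb H^{4,1}$. Alday and Maldacena [AM07] proposed that the area of a spacelike minimal surface ending on $\Gamma$ computes a gluon scattering amplitude at strong coupling. Later work ([AM09], [AGM], [AMSV]) turned the problem into a Hitchin system on the complex plane, and described the regularized area as a function of the cross-ratios of $\Gamma$.

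We begin with some terminology. A conformal harmonic map $X:\mathbb C\to\mathbb H^{d,1}$ carries a holomorphic quartic differential $P\,dz^4$, where $P=\langle X_{zz},X_{zz}\rangle$. We call $X$ a *minimal plane* spanning a polygon with $n$ vertices if:

- it is proper and asymptotic to the polygon;
- it is a spacelike immersion away from finitely many branch points;
- $P$ is a polynomial of degree $n-4$, and the induced metric is asymptotic to $2|P|^{1/2}|dz|^2$.

The last condition is the behaviour at infinity prescribed in [AGM]. A *weak* minimal plane is also allowed to have a degenerate metric on a compact set (Definition 1.2). To speak of the area as a function of the polygon, one would like a positive answer to the following.

**Question A.** *Does a light-like polygon with spacelike diagonals in the boundary of $\mathrm{AdS}_5$ determine the minimal plane that it spans?*

The answer is yes in $\mathrm{AdS}_3$, where Tamburelli [Tam], building on Bonsante and Schlenker [BS], identified polygons with polynomial quadratic differentials. It is also yes in $\mathbb H^{2,2}$, by Tamburelli and Wolf [TW], and in every $\mathbb H^{2,q}$, by Labourie, Toulisse and Wolf [LTW] and Moriani [Mor]. Seppi, Smith and Toulisse [SST] proved uniqueness for maximal $p$-dimensional submanifolds of $\mathbb H^{p,q}$. In all these cases the normal bundle is negative definite, which makes a maximum principle such as that of [CTT] available. In $\mathrm{AdS}_5$ the normal bundle has signature $(2,1)$, and as far as we know the question has remained open. We answer it negatively.

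**Theorem B.** *For every sufficiently large multiple $n$ of $24$, there is a polygon in $\mathbb R^{3,1}$ with $n$ light-like edges and spacelike diagonals, invariant under an isometry $\tau$ of $\mathrm{AdS}_5$ of order four, with the following properties.*

1. *It spans a minimal plane $X$ such that $\tau\circ X$ is not a reparametrization of $X$. In particular, it spans two different minimal planes.*
2. *It also spans a $\tau$-invariant weak minimal plane, which is not congruent to $X$.*

Thus the one-to-one correspondence between polygons and planar surfaces does not extend to the signature of physical interest, or to any $\mathbb H^{p,q}$ with $p\geq4$ and $q\geq1$. The surface $X$ is produced by the next statement. Its role is to supply surfaces that are stable in a sense adapted to the indefinite metric (Definition 1.3).

**Theorem C.** *Every negative light-like polygon in the boundary of $\mathbb H^{d,1}$ spans a stable minimal plane.*

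Our description of the surfaces at infinity follows an idea of [TW], which develops that of Dumas and Wolf [DW]. Far from its core, a planar surface is compared with the flat surface of constant quartic differential, and the polygon is read off from the succession of these flat pieces. Our compactness argument also resembles one in [TW]: when the polygon degenerates, one rescales until the surfaces converge to another planar solution. Moriani [Mor] uses renormalized limits in a related way.

Our argument differs from that of [TW] in two respects. First, the estimates of [TW] come from sub- and supersolutions of the Hitchin equations, and these are not available in indefinite signature. We write the surface as a positive combination of the vertices instead, and obtain compactness from an area bound. Second, we let the polygon degenerate to a triple cover of a polygon in $\mathrm{AdS}_3$. A symmetric stable surface would then be close to a branched one, and we show that this is incompatible with stability.

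Several other ingredients are classical. Minimizing over the conformal position of the vertices goes back to Douglas and Courant [Cou]; a version of the Douglas functional in anti-de Sitter space appears in [AmM]. Moving the polygon into the bulk is a regularization from [AM07], studied numerically in [GPV]. Our nodal arguments are of Radó's type [Rad]. Our test variations are Schiffer variations, and at a branch point they give the forced Jacobi fields of [BT]. The instability we find is that of Enneper's surface, used by Nitsche [Nit] to produce Euclidean curves bounding three minimal discs. Anderson [And] found non-uniqueness in $\mathbb H^3$, but a light-like polygon never lies in the boundary of a hyperbolic subspace. Sagman and Smillie [SS] used instability in a limiting model to disprove Labourie's conjecture.

We do not decide uniqueness in $\mathrm{AdS}_4$ or for small $n$, and we do not compare the regularized areas of the surfaces in Theorem B.

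## 1. Background material

### 1.1. Light-like polygons

Let $V=\mathbb R^{d,2}$ and $\mathbb H^{d,1}=\{X\in V:\langle X,X\rangle=-1\}$. We extend the inner product complex bilinearly. A *negative light-like polygon*, or simply a *polygon*, is a cyclic sequence $(x_j)_{j\in\mathbb Z/n}$ in $V$, with $n\geq4$, such that
$$a_{jk}=-\langle x_j,x_k\rangle$$
vanishes when $k-j\in\{0,\pm1\}$ and is positive otherwise. For the standard lifts of points $y_j\in\mathbb R^{d-1,1}$, we have $a_{jk}=\frac12(y_j-y_k)^2$.

The linear form $-\langle\,\cdot\,,\sum x_k\rangle$ is positive on the vertices. After rescaling them, we may therefore assume that $a_{jk}\leq\frac12$ and that some linear form $\ell$ satisfies $\ell(x_j)=1$ for all $j$.

Put $\Phi(\xi)=\sum a_{jk}\xi_j\xi_k$. The zero set of $\Phi$ in the standard simplex of $\mathbb R^n$ is the circle $\Lambda=\bigcup_j[e_j,e_{j+1}]$.

**Lemma 1.1.** *The map $\xi\mapsto\sum\xi_jx_j$ is injective on $\Lambda$, and the span $W$ of the vertices is non-degenerate.*

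*Proof.* Pairing with $x_{j-1}$ and $x_{j+2}$ shows that $x_j$ and $x_{j+1}$ are independent modulo the radical of $W$. If $\xi,\xi'\in\Lambda$ have the same image, then $\sum a_{jk}\xi_j\xi'_k=0$. So they lie on a common edge, and they coincide.

The quotient of $W$ by its radical contains an isotropic plane, so $W$ contains a negative definite plane. The radical lies in the orthogonal complement of that plane, which is positive definite. Hence the radical is zero. ∎

### 1.2. Minimal planes

We write $\partial=\partial_z$ and $\Delta=4\partial\bar\partial$. Let $b$ be a symmetric $n\times n$ matrix with non-negative entries. A *solution for $b$* is a smooth map $\psi$ from a planar domain to $\mathbb R^n_{\geq0}$ such that
$$\Delta\psi=\lambda\psi,\qquad \sum b_{jk}\psi_j\psi_k=1,\qquad \sum b_{jk}\,\partial\psi_j\,\partial\psi_k=0 \tag{1.1}$$
for some function $\lambda\geq0$. Necessarily $\lambda=-\sum b_{jk}\nabla\psi_j\cdot\nabla\psi_k$. Solutions are real analytic by elliptic regularity [Mo].

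If $b=a$, then $X=\sum\psi_jx_j$ is a conformal harmonic map to $\mathbb H^{d,1}$ with induced metric $\frac\lambda2|dz|^2$. For any $b$, the function $P=-\sum b_{jk}\,\partial^2\psi_j\,\partial^2\psi_k$ is holomorphic. We set
$$\ell=\sum\psi_j,\qquad Y=\psi/\ell,\qquad F=\sum Y_je^{2\pi ij/n}.$$
Then
$$\operatorname{div}(\ell^2\nabla Y)=0,\qquad \ell^{-2}=\sum b_{jk}Y_jY_k. \tag{1.2}$$
When all $\psi_j$ are positive, we also set
$$v_j=\nabla\log\psi_j,\qquad p_{jk}=b_{jk}\psi_j\psi_k,\qquad p_j=\sum_kp_{jk}.$$
These satisfy $\sum p_j=1$ and $\sum p_jv_j=0$.

To *renormalize* a solution is to change the conformal coordinate and to replace $\psi_j$ by $t_j\psi_j$ and $b_{jk}$ by $b_{jk}/t_jt_k$, with $t_j>0$.

**Definition 1.2.** A *weak minimal plane* spanning the polygon is a map $X=\sum\psi_jx_j$, where $\psi:\mathbb C\to\mathbb R^n_{>0}$ is a solution for $a$ such that:

- (a) $\ell$ is proper, and $F$ has winding number one on large circles;
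- (b) $P$ is a polynomial of degree $n-4$, and $\lambda/|P|^{1/2}\to4$ at infinity.

It is a *minimal plane* if moreover $\lambda$ vanishes only at finitely many points, at which $dX=0$.

By (a) and (1.2), $Y$ tends to $\Lambda$ at infinity and accumulates at every point of $\Lambda$. So $X$ is proper, and its boundary at infinity is the polygon.

### 1.3. Stability

Let $X:\mathbb C\to\mathbb H^{d,1}$ be conformal and harmonic with $\lambda\geq0$ and $\lambda\not\equiv0$, and let $L=-\Delta+\lambda$. Compactly supported functions are dense among those of finite energy $\int|\nabla h|^2+\lambda h^2$: truncate, and then use logarithmic cut-offs. Hence, for compactly supported $f\in L^2$, the equation $Lh=f$ has exactly one solution $h=Gf$ of finite energy. The operator $G$ is symmetric, and
$$\int|\nabla Gf|^2+\lambda(Gf)^2\leq\int f\,Gf. \tag{1.3}$$
We apply $G$ to $V$-valued functions componentwise.

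**Definition 1.3.** For a smooth complex function $\mu$ and a smooth real function $\kappa$, both compactly supported, put
$$f=\kappa X-4\operatorname{Re}\partial(\mu X_z),\qquad Q(\mu,\kappa)=\frac12\int|\mu|^2\lambda-\int\langle f,Gf\rangle .$$
We say that $X$ is *stable* if $Q\geq0$.

By continuity, the inequality extends to bounded $\kappa$ with compact support. Stability is invariant under isometries and reparametrizations. We also use this definition for maps on discs, with the operator $G$ given in Section 2.2, which again satisfies (1.3).

**Lemma 1.4.** *Suppose that $X^\nu\to X$ smoothly on compact sets of $\mathbb C$, with $\lambda^\nu\geq0$ and $\lambda\not\equiv0$. If $f^\nu\to f$ in $L^4$ with supports in a fixed compact set, then $G^\nu f^\nu\to Gf$ in $C^1_{\rm loc}$. In particular, a limit of stable maps is stable.*

*Proof.* The functions $\lambda^\nu$ are bounded below by a positive constant on a fixed disc. So (1.3) and the Poincaré inequality bound $G^\nu f^\nu$ in $H^1_{\rm loc}$, and hence in $W^{2,4}_{\rm loc}$. Every subsequential limit solves $Lh=f$ and has finite energy. ∎

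## 2. Existence with a cut-off

In this section we solve the Plateau problem for a polygon pushed into the bulk, by minimizing a non-negative energy. We then record the nodal properties of the solutions. These replace the maximum principle in the rest of the paper.

### 2.1. Harmonic measures

A *marking* $\mathfrak m$ of the unit disc $D$ divides its boundary into arcs $I_1,\dots,I_n$, numbered counterclockwise. Let $\sigma$ be a measurable symmetric matrix field, bounded between two positive multiples of the identity. The *harmonic measure* $Y_j$ is the bounded solution of $\operatorname{div}(\sigma\nabla Y_j)=0$ with boundary value $1$ on $I_j$ and $0$ on the other arcs. Points have zero capacity, so the maximum principle ignores the marked points, and $\sum Y_j=1$.

We use the De Giorgi–Nash and Caccioppoli estimates [GT, Chapter 8]. On the dyadic half-annulus of radius $2^{-\nu}$ about a marked point, $\|\nabla Y_j\|_{L^2}$ is bounded. If the point is not an endpoint of $I_j$, then both this norm and $Y_j$ are $O(2^{-\alpha\nu})$ for some $\alpha>0$.

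When $I_j$ and $I_k$ have disjoint closures, one of $Y_j,Y_k$ has this decay at each marked point. Therefore
$$K_{jk}=-\int_D\sigma\nabla Y_j\cdot\nabla Y_k$$
converges absolutely. For the same reason, the integrations by parts below are justified by cutting off on these annuli.

**Lemma 2.1.** *Fix the ellipticity bounds.*

1. *$K_{jk}=\int\sigma\nabla\min(Y_j,Y_k)\cdot\nabla\min(Y_j,Y_k)>0$.*
2. *$K_{jk}$ is lower semicontinuous under convergence of markings and almost everywhere convergence of $\sigma$.*
3. *Along a path $\sigma_t$ that is $C^1$ in $L^\infty$, we have $\dot K_{jk}=-\int\dot\sigma\nabla Y_j\cdot\nabla Y_k$.*
4. *For scalar $\sigma$, the sum $\sum a_{jk}K_{jk}$ tends to infinity, uniformly in $\sigma$, when the marking diverges modulo Möbius transformations.*

*Proof.* For (1), test the equation of $Y_j+Y_k$ with $\min(Y_j,Y_k)$.

Under the convergence in (2), the harmonic measures converge locally uniformly and weakly in $H^1_{\rm loc}$. So (2) follows from (1).

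For a second field $\sigma'$, test the equation of $Y_j'$ with $Y'_k-Y_k$, and that of $Y_k$ with $Y'_j-Y_j$. This gives
$$K'_{jk}-K_{jk}=-\int(\sigma'-\sigma)\nabla Y'_j\cdot\nabla Y_k,$$
and (3) follows by dominated convergence over the annuli.

In (4), some four marked points make $D$ conformal to a rectangle $[0,M]\times[0,1]$ with $M\to\infty$. Let $Y_A,Y_B$ be the harmonic measures of its long sides. By the boundary Hölder estimate and the Harnack inequality, $\min(Y_A,Y_B)\geq c>0$ on $[1,M-1]\times\{\frac12\}$. This minimum vanishes on the long sides. Formula (1), applied to these two sides, gives $\sum_{I_j\subset A,\,I_k\subset B}K_{jk}\geq c'(M-2)$. ∎

### 2.2. The minimization

For small $\epsilon>0$, the form $\langle\,,\rangle_\epsilon=\langle\,,\rangle-\epsilon^2\ell\otimes\ell$ still has signature $(d,2)$, and $-\langle x_j,x_k\rangle_\epsilon=a_{jk}+\epsilon^2\leq1$.

A *finite solution* is a solution $\psi$ on $D$ for the matrix $(a_{jk}+\epsilon^2)$ such that the $Y_j$ are the harmonic measures of some marking for $\sigma=\ell^2$. By (1.2), we have $1\leq\ell\leq1/\epsilon$, and $\ell\to1/\epsilon$ at $\partial D$.

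For such a solution we define $Gf=\ell h$, where $h\in H^1_0(D)$ solves $-\operatorname{div}(\ell^2\nabla h)=\ell f$. Then $LGf=f$. For compactly supported $h$ we have $\int|\nabla(\ell h)|^2+\lambda\ell^2h^2=\int\ell^2|\nabla h|^2$, so (1.3) holds by Fatou's lemma.

**Proposition 2.2.** *For small $\epsilon$ there is a finite solution for which $X=\sum\psi_jx_j$ is stable with respect to $\langle\,,\rangle_\epsilon$.*

*Proof.* **The energy.** Consider functions $\rho$ with $\rho+\log\epsilon\in H_0^1(D)$ and $\epsilon^2/2\leq e^{-2\rho}\leq2$. Let $A$ be a smooth positive matrix field of determinant one, equal to the identity near $\partial D$. With $\sigma=e^{2\rho}A$, put
$$\mathcal E(\mathfrak m,\rho,A)=\int A\nabla\rho\cdot\nabla\rho+\sum a_{jk}K_{jk}.$$
The energy is conformally invariant, so by uniformization its infimum can be computed with $A=\mathrm{Id}$. By Lemma 2.1 (1), (2) and (4), the infimum is attained at some $(\mathfrak m,\rho,\mathrm{Id})$.

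**The constraint.** For any admissible triple, let
$$w=e^{-2\rho}-\epsilon^2-\Phi(Y)\in H_0^1\cap L^\infty.$$
Let $\varphi\in H_0^1\cap L^\infty$. Testing the equation of $Y_j$ with $\varphi Y_k$ gives
$$\int\sigma\nabla\Phi(Y)\cdot\nabla\varphi=-2\int\varphi\sum a_{jk}\,\sigma\nabla Y_j\cdot\nabla Y_k.$$
Together with Lemma 2.1 (3), this yields
$$\partial_\rho\mathcal E(\varphi)=-\int\sigma\nabla w\cdot\nabla\varphi. \tag{2.1}$$
The function $w$ is positive where $e^{-2\rho}$ is near its upper bound, and negative where $e^{-2\rho}$ is near its lower bound. So $\rho+tw$ is admissible for small $t>0$, and (2.1) forces $w=0$ at the minimum. In particular, the bounds on $\rho$ are strict.

Now $\sigma=(\epsilon^2+\Phi(Y))^{-1}$ is locally Hölder, so $Y$ is smooth. With $\ell=e^\rho$ and $\psi=\ell Y$, we obtain the first two equations of (1.1), with $\lambda=\Delta\ell/\ell$.

**Variations.** Given $\mu$ and $\kappa$, let
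$$A_t=\exp t\begin{pmatrix}\operatorname{Re}\mu&\operatorname{Im}\mu\\ \operatorname{Im}\mu&-\operatorname{Re}\mu\end{pmatrix}.$$
Let $\ell_t$ solve $\operatorname{div}(A_t\nabla\ell_t)=(\lambda+t\kappa)\ell_t$, with $\ell_t/\ell-1\in H_0^1$. Written for $\ell_t/\ell$, this is a compactly supported perturbation of $\operatorname{div}(\ell^2\nabla\,\cdot\,)=0$. For small $t$ it therefore has a unique solution, smooth in $t$, and $(\mathfrak m,\log\ell_t,A_t)$ is admissible.

Let $Y^t$ be the harmonic measures of this triple, and let $X_t=\ell_t\sum Y_j^tx_j$. Then $X_t$ solves the same equation as $\ell_t$, with boundary values independent of $t$.

We now omit the subscripts $t$ and $\epsilon$. The function $\varphi=\dot\ell/\ell$ satisfies
$$\operatorname{div}(\ell^2A\nabla\varphi)=\kappa\ell^2-\ell\operatorname{div}(\dot A\nabla\ell).$$
Direct computation gives
$$1+\langle X,X\rangle=\ell^2w,\qquad \langle dX,dX\rangle=d\rho^2-\ell^2\Phi(dY)+d\ell\,d(\ell w).$$
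Combining these with (2.1) and Lemma 2.1 (3), we find
$$\frac{d\mathcal E}{dt}=\int\dot A^{\alpha\beta}\langle\partial_\alpha X,\partial_\beta X\rangle+\kappa\,(1+\langle X,X\rangle). \tag{2.2}$$

At $t=0$ this equals $4\operatorname{Re}\int\mu\langle X_z,X_z\rangle$, so $X$ is conformal. The Lorentzian space $X^\perp$ contains no two orthogonal timelike vectors, so $\lambda\geq0$.

Finally, at $t=0$ we have $\ddot A=|\mu|^2\,\mathrm{Id}$ and $\dot X=-Gf$, with $f$ as in Definition 1.3. Differentiating (2.2) gives $\ddot{\mathcal E}=2Q(\mu,\kappa)$. Hence $Q\geq0$. ∎

### 2.3. Nodal sets

We count the sign changes of a vector in $\mathbb R^n$ cyclically, ignoring zero entries.

**Lemma 2.3.** *Let $\psi$ be a finite solution, or a smooth limit of renormalized finite solutions.*

1. *If $c\in\mathbb R^n$ has $2k$ sign changes and $h=\sum c_j\psi_j\not\equiv0$, then $h$ vanishes to order at most $k$ at every point.*
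2. *If $j,k,l,m$ are distinct and in cyclic order, then at least one of the following sets is empty:*
$$\{\min(\psi_j,\psi_l)>\psi_k+\psi_m\},\qquad\{\min(\psi_k,\psi_m)>\psi_j+\psi_l\}.$$

*Proof.* By (1.2), the maximum principle applies to any linear combination of the $\psi_j$ divided by $\ell$.

(1) Suppose that $h$ vanishes to order $s\geq2$ at $z_0$. Its leading term is a harmonic polynomial. So there are $s$ segments from $z_0$ on which $h>0$, alternating with $s$ segments on which $h<0$. We call them positive and negative.

For small $\theta>0$, the functions $h_\pm=h\pm\theta\sum|c_j|\psi_j$ satisfy:

- $h_+>0$ on the closed positive segments, and $h_->0$ at their outer endpoints;
- $h_-<0$ on the closed negative segments, and $h_+<0$ at their outer endpoints.

These conditions are open. We may therefore pass to a nearby finite solution. We may also perturb the zero coefficients, equally in $h_+$ and $h_-$, so that the positive coefficients of $h_-$ form $k$ blocks of consecutive indices.

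Suppose that two positive endpoints lie in one component of $\{h_->0\}$. Join them inside this component, and close up through $z_0$ along their segments. The resulting loop lies in $\{h_+>0\}$. It crosses a pair of negative segments exactly once, so it winds around a negative endpoint. This contradicts the maximum principle.

Hence $\{h_->0\}$ has at least $s$ components. Each of them abuts an arc with positive coefficient, and each block of such arcs abuts only one component. So $s\leq k$.

(2) It suffices to treat a renormalized finite solution. Let $x$ lie in the first set, and let $\Omega$ be the component of $\{\psi_j+\psi_l>\psi_k+\psi_m\}$ containing $x$. If $\Omega$ did not abut $I_j$, then $\psi_j\leq\psi_k+\psi_m$ would hold on $\partial\Omega$, hence in $\Omega$. This fails at $x$. The same argument applies to $I_l$, so $\Omega$ joins $I_j$ to $I_l$.

If the second set were also non-empty, a domain disjoint from $\Omega$ would join $I_k$ to $I_m$. This is impossible in a disc. ∎

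For distinct $j,k,l$, put
$$\Theta_{jkl}=\Big(\log\frac{\psi_k}{\psi_j},\ \log\frac{\psi_l}{\psi_j}\Big).$$
Its Jacobian is $J_{jkl}=(v_k-v_j)\wedge(v_l-v_j)$.

**Lemma 2.4.** *For a finite solution, $\Theta_{jkl}$ is injective, and $J_{jkl}>0$ when $j,k,l$ are in cyclic order. The map $F$ has exactly one zero, of index one. Moreover, $v_j\wedge v_{j+1}\geq0$.*

*Proof.* A combination of three components has at most two sign changes, so $J_{jkl}\neq0$ by Lemma 2.3 (1). The same holds if $\psi_l$ is replaced by a convex combination of $\psi_l$ and $\psi_m$, where $j,k,l,m$ are in cyclic order. It follows that all cyclically ordered triples give the same sign.

By the Cauchy–Binet formula, the Jacobian of $F$ is a positive combination of these $J_{jkl}$. Near $\partial D$, the map $F$ winds once in the positive direction. So the common sign is positive, and $F$ has exactly one zero.

For $t>0$, the zero set of $\psi_k-t\psi_j$ is a smooth curve. Its complement has only two components, one abutting $I_j$ and one abutting $I_k$. So the curve is connected. The function $\psi_l/\psi_j$ is strictly monotone along it, which proves injectivity.

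Finally, $\sum p_lv_l=0$ gives
$$v_j\wedge v_k=\sum_lp_lJ_{ljk}, \tag{2.3}$$
and the last assertion follows. ∎

## 3. Geometry of the minimal plane

We now remove the cut-off. We first bound the area, with constants that depend only on $n$, and deduce a compactness theorem for renormalized solutions. We then identify the limits at infinity with the flat surface. Following the flat pieces around the end gives the degree of $P$.

### 3.1. Area growth and compactness

**Lemma 3.1.** *Let $\psi$ be a renormalized finite solution with all $b_{jk}\leq1$. If $R\geq1$ and $\ell>e^{R+1}$ near the boundary, then*
$$\int_{\{\ell<e^R\}}\lambda+|\nabla\log\ell|^2\leq C_nR^2.$$

*Proof.* Conformality says that $-\sum p_{jk}\,v_j\otimes v_k=\frac\lambda2\mathrm{Id}$. Take determinants, and apply the Cauchy–Schwarz inequality and (2.3):
$$\frac{\lambda^2}4=\frac12\sum p_{jk}p_{lm}(v_j\wedge v_l)(v_k\wedge v_m)\leq\frac12\sum p_jp_l(v_j\wedge v_l)^2\leq\frac12\sum p_jp_kp_lJ_{jkl}^2 .$$
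Since $b_{jk}\leq1$, we have $p_j\leq\psi_j\ell\leq\ell^2\psi_j/\psi_k$ for every $k$. On $\{\ell<e^R\}$ it follows that
$$p_jp_kp_l\leq\min\big(1,e^{2R-|\Theta_{jkl}|}\big),$$
where $|\cdot|$ is the maximum norm. Each $\Theta_{jkl}$ is injective, so
$$\int_{\{\ell<e^R\}}\lambda\leq C\int_{\mathbb R^2}\min\big(1,e^{R-|\theta|/2}\big)\,d\theta\leq CR^2 .$$

The function $h=\log\ell$ satisfies $\Delta h+|\nabla h|^2=\lambda$. Testing this equation with $\min(1,R+1-h)^+$ gives $\int_{\{h<R\}}|\nabla h|^2\leq\int_{\{h<R+1\}}\lambda$. ∎

A solution is *normalized at a point* if:

- that point is $0$, and the domain is a round disc centred at $0$, or $\mathbb C$;
- $\psi_j(0)=1$ for all $j$;
- $\max_{|z|\leq1}\ell=2n$.

In that case $\sum b_{jk}=1$.

**Proposition 3.2.** *Consider a sequence of normalized finite solutions for which the boundary values of $\ell$ tend to infinity. A subsequence converges smoothly to a positive solution on $\mathbb C$. The limit has $\lambda\not\equiv0$ and $\log\ell\leq C(1+|z|)^M$, where $C$ and $M$ depend only on $n$.*

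*Proof.* Let $h=\log\ell$ and $h_0=\log2n$. Take $R\geq2h_0$ in the range allowed by Lemma 3.1. Let $g$ be the function $\log(h/h_0)/\log(R/h_0)$, truncated to $[0,1]$ and extended by $1$ outside the domain. Summing Lemma 3.1 over dyadic ranges of $h$ gives
$$\int|\nabla g|^2\leq\frac{C}{\log(R/h_0)} .$$

Suppose that $g=1$ at a point of modulus $s\geq1$. Since $\ell$ is subharmonic, $g$ takes the value $1$ on every larger circle. Also $g=0$ on the unit disc.

If $g$ has mean at least $\frac12$ on some circle with radius in $[s,2s]$, then $\int|\nabla g|^2\geq c/\log2s$. Otherwise $g$ oscillates by at least $\frac12$ on all those circles, and $\int|\nabla g|^2\geq c$. In both cases $R\leq Cs^M$. So the domains exhaust $\mathbb C$, and the stated bound holds.

Now $1\leq\ell\leq C$ on each compact set. Apply the De Giorgi–Nash and Schauder estimates to (1.2) to obtain a smooth limit. It is positive by the Harnack inequality. It is non-constant by the normalization. Positive harmonic functions on $\mathbb C$ are constant, so $\lambda\not\equiv0$. ∎

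Let $\mathcal S$ be the set of pairs $(b,\psi)$ obtained from these limits by renormalization. Recentring the approximating discs shows that every normalized element of $\mathcal S$ is itself such a limit. By a diagonal argument, **the normalized elements of $\mathcal S$ form a compact set**.

**Proposition 3.3.** *Let $\psi^\nu$ be finite solutions with $\epsilon_\nu\to0$, whose matrices converge to $b$. Use the coordinates normalized at the zero of $F$, but do not rescale the components. Assume that $\ell^\nu(0)$ is bounded.*

*Then a subsequence converges to a solution $\psi$ for $b$ on $\mathbb C$, with $\lambda\not\equiv0$ and $\ell$ proper.*

*If moreover $Y$ tends to $\Lambda$ at infinity, then $F$ has winding number one on large circles, the $\psi_j$ are positive and linearly independent, and $(b,\psi)\in\mathcal S$.*

*Proof.* Proposition 3.2 applies to $\psi_j^\nu/\psi^\nu_j(0)$. So $\psi_j=t_j\tilde\psi_j$, with $\tilde\psi$ in $\mathcal S$ and $t_j\geq0$ not all zero. By Lemma 3.1 and Fatou's lemma, $\int_{\{\ell<M\}}\lambda$ is finite for every $M$.

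For $x\in\mathbb C$, let $B(x,s(x))$ be the unit disc of the coordinate in which $\tilde\psi$ is normalized at $x$. By compactness of $\mathcal S$ and analyticity, there are constants such that
$$\int_{B(x,s(x))}\lambda\geq c>0,\qquad \ell\leq C\ell(x)\ \text{ on }B(x,4s(x)).$$
Suppose that $\ell(x_\nu)$ is bounded along a sequence $x_\nu\to\infty$.

- If $s(x_\nu)\geq|x_\nu|/2$ infinitely often, then $\ell$ is bounded on $\mathbb C$. Being subharmonic, it is constant, which contradicts $\lambda\not\equiv0$.
- Otherwise the discs $B(x_\nu,s(x_\nu))$ leave every compact set and lie in a fixed sublevel set of $\ell$. This contradicts the finiteness of the area of that set.

Hence $\ell$ is proper.

If $Y\to\Lambda$, then $F$ does not vanish on large circles, and its winding number is one by Lemma 2.4. So $Y$ accumulates at every vertex of $\Lambda$. The remaining assertions follow. ∎

### 3.2. The case of constant quartic differential

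**Proposition 3.4.** *Let $(b,\psi)\in\mathcal S$. Suppose that $b_{kl}=0$ unless exactly one of $k,l$ belongs to $\{j,j+1\}$. Then, for a constant $\omega\neq0$,*
$$\partial\log\psi_j=\omega,\qquad \partial\log\psi_{j+1}=-i\omega,\qquad \lambda=4|\omega|^2,\qquad P=-\omega^4 .$$

*Proof.* Put
$$\phi_1=\psi_j,\quad\phi_2=\psi_{j+1},\quad\phi_3=2\sum_kb_{jk}\psi_k,\quad\phi_4=2\sum_kb_{j+1,k}\psi_k.$$
Then (1.1) reads
$$\phi_1\phi_3+\phi_2\phi_4=1,\qquad\partial\phi_1\,\partial\phi_3+\partial\phi_2\,\partial\phi_4=0.$$
We claim that $w=\phi_1\phi_3$ is identically $\frac12$.

The hypothesis is closed and invariant under renormalization. By compactness, the supremum of $|w-\frac12|$ over all such solutions and all points is attained. Suppose that it is positive. By the symmetry between the two products, we may assume that $w$ has a maximum greater than $\frac12$.

If the maximum is $1$, then $\phi_4\equiv0$ and $\phi_3=1/\phi_1$. Conformality then makes $\phi_1$ constant, so $\lambda\equiv0$. This is excluded.

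Otherwise, put
$$\alpha=-\nabla\phi_1\cdot\nabla\phi_3,\qquad\beta=-\nabla\phi_2\cdot\nabla\phi_4,\qquad m=|\nabla\phi_1||\nabla\phi_3|=|\nabla\phi_2||\nabla\phi_4|.$$
Then $\lambda=\alpha+\beta$, and $\alpha,\beta\leq m$. Expanding $|\nabla(\phi_2\phi_4)|^2$ gives $|\nabla w|^2\geq2(1-w)(m-\beta)$. Therefore
$$\Delta w=2w\beta-2(1-w)\alpha\geq2(2w-1)m-\frac{w}{1-w}|\nabla w|^2 .$$
By the strong maximum principle, $w$ is constant and $m=0$ near the maximum. So $\lambda$ vanishes on an open set, hence everywhere. This contradiction proves the claim.

With $w=\frac12$, conformality gives $\partial\log\phi_2=\pm i\,\partial\log\phi_1$, and $\lambda=|v_j|^2$. Hence $\log\phi_1$ is harmonic, so it is the real part of a non-constant entire function $f$. By Proposition 3.2, $f$ is a polynomial.

At a zero of $f'$, the non-constant quotient $\psi_j/\psi_{j+1}$ would have a critical point. Lemma 2.3 (1) forbids this. So $f$ is affine. The sign is fixed by $v_j\wedge v_{j+1}\geq0$, and the values of $\lambda$ and $P$ follow by substitution. ∎

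### 3.3. The general case

**Theorem 3.5.** *For a fixed polygon, any sequence of finite solutions with $\epsilon\to0$ has a subsequence that converges, in the coordinates of Proposition 3.3, to a weak minimal plane.*

*Proof.* The map $F$ does not vanish on $\Lambda$, so $\Phi(Y)$ is bounded below at the zero of $F$. Thus Proposition 3.3 applies. In the limit, $\Phi(Y)=\ell^{-2}\to0$ at infinity, so $Y\to\Lambda$. This gives condition (a).

Let $x_\nu\to\infty$, and suppose that $Y(x_\nu)\to\xi\in[e_j,e_{j+1}]$. Assume $\xi_j>0$; the case $\xi_{j+1}>0$ is symmetric. Let $k\neq l$ lie outside $\{j,j+1\}$. One of them, say $l$, is not adjacent to $j$. At $x_\nu$ we then have
$$p_{kl}\leq C\,\frac{Y_k}{Y_j}\,p_{jl}\longrightarrow0.$$
The solution normalized at $x_\nu$ has matrix $(p_{kl}(x_\nu))$. So each of its limits satisfies the hypothesis of Proposition 3.4. We conclude that, at infinity, $P\neq0$ and
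$$\frac{\lambda}{|P|^{1/2}}\longrightarrow4,\qquad -\frac{(\partial\log\ell)^4}{P}-\Xi(Y)\longrightarrow0. \tag{3.1}$$
Here $\Xi$ is the continuous function on $\Lambda$ that equals $(\xi_j-i\xi_{j+1})^4$ on $[e_j,e_{j+1}]$, extended to a neighbourhood of $\Lambda$.

By Lemma 3.1 and Proposition 3.2, $\int_{|z|<s}\lambda$ grows polynomially in $s$. The mean value inequality for $|P|^{1/2}$ then shows that $P$ is a polynomial.

By (3.1), the proper function $\ell$ has no critical points near infinity. So its large sublevel sets are discs, and $\partial\log\ell$ has winding number $-1$ on large circles. The function $\Xi$ does not vanish, and it winds $-1$ times along each of the $n$ edges of $\Lambda$. Comparing winding numbers in (3.1) gives $-4-\deg P=-n$. ∎

## 4. Stability near a branch point

In this section we test the form $Q$ on a vector field with a simple pole. We first show that the metric of a stable surface degenerates only at branch points, which proves Theorem C. We then restrict the ways in which stable surfaces can approach a branched one.

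Let $X:\mathbb C\to\mathbb H^{d,1}$ be conformal and harmonic, with $\lambda\geq0$, $\lambda\not\equiv0$ and $\nabla\lambda(0)=0$. Put $N=X_z(0)$ and $\lambda_0=\lambda(0)=4\langle N,\bar N\rangle$. Fix a real cut-off function $\chi$ equal to $1$ near $0$. For $c\in\mathbb C$, define
$$\eta=\frac{c\chi}z,\qquad\mu=\frac{c\,\bar\partial\chi}z,\qquad\kappa=-\operatorname{Re}\partial\big(\eta(\lambda-\lambda_0)\big),\qquad Z=\operatorname{Re}(\eta X_z).$$
The function $\kappa$ is bounded. Let $f$ be as in Definition 1.3. Then $U=Gf$ lies in $W^{2,4}_{\rm loc}\subset C^1$.

**Lemma 4.1.** *As distributions,*
$$f=LZ+4\pi\operatorname{Re}(cN\,\partial\delta_0)+\lambda_0X\operatorname{Re}\partial\eta. \tag{4.1}$$
*Consequently,*
$$Q(\mu,\kappa)=4\pi\operatorname{Re}\big(c\langle N,U_z(0)\rangle\big)+\lambda_0\operatorname{Re}\int\eta\,\partial\langle X,U\rangle. \tag{4.2}$$

*Proof.* We have $\bar\partial(\eta X_z)=\mu X_z+\pi cN\delta_0+\frac14\eta\lambda X$. Applying $4\operatorname{Re}\partial$ gives (4.1).

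Now pair (4.1) with $U$. The term $LZ$ contributes $\int\langle Z,f\rangle$. We have $\langle Z,X\rangle=0$. On the support of $\mu$, we also have $\langle X_z,Z_z\rangle=\bar\mu\lambda/8$. Hence
$$\int\langle Z,f\rangle=4\operatorname{Re}\int\mu\langle X_z,Z_z\rangle=\frac12\int|\mu|^2\lambda .$$
This cancels the first term of $Q$, and (4.2) follows. ∎

**Proposition 4.2.** *Suppose that $X$ is stable and that its image spans a non-degenerate subspace. Then the zeros of $\lambda$ are isolated, and $dX$ vanishes at each of them.*

*Proof.* Let $\lambda(0)=0$. Since $\lambda\geq0$, also $\nabla\lambda(0)=0$. The real and imaginary parts of $N$ are orthogonal null vectors in the Lorentzian space $X(0)^\perp$, so they are proportional. After rotating the coordinate, $N$ is a real null vector. Suppose that $N\neq0$.

By (4.1), any linear form that vanishes on $N$ takes the same values on $U$ and on $Z$. So $U=Z+gN$ for a scalar function $g$. This function is unbounded near $0$, because $Z$ is unbounded and $U$ is not.

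Let $\phi=\langle X,N\rangle$. It vanishes to second order at $0$, and $\Delta\phi=\lambda\phi$. Therefore $\phi=\operatorname{Re}(\alpha_2z^2+\alpha_3z^3)+O(|z|^4)$. Since $\langle U,N\rangle=\operatorname{Re}(\eta\phi_z)$, formula (4.2) gives
$$Q(\mu,\kappa)=3\pi\operatorname{Re}(c^2\alpha_3).$$
This is non-negative for every $c$, so it is zero. Thus $(\mu,\kappa)$ lies in the kernel of the non-negative form $Q$.

Pairing with the variations $(0,\kappa')$ gives $0=\langle X,U\rangle=g\phi$. So $\phi$ vanishes on an open set, hence everywhere. Then $N$ is orthogonal to the span of the image, which contains it. This is a contradiction, so $N=0$.

It follows that the zeros of $\lambda$ are critical points of a non-constant quotient of two coordinates of $X$. Such a quotient solves a divergence equation, so at a critical point its leading term is a harmonic polynomial. Its critical points are therefore isolated. ∎

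*Proof of Theorem C.* Apply Theorem 3.5 to the finite solutions of Proposition 2.2. The limit is stable by Lemma 1.4. Its image spans $W$, which is non-degenerate by Lemma 1.1. The zeros of $\lambda$ lie in a compact set by condition (b), so Proposition 4.2 completes the proof. ∎

**Proposition 4.3.** *Let $X^\nu\to X$ be stable maps on $\mathbb C$, with $\lambda\not\equiv0$ and $\nabla\lambda^\nu(0)=0$. Suppose that the vectors $N_\nu=X^\nu_z(0)$ are non-zero and tend to $0$, and that $N_\nu/|N_\nu|\to E$ for some Hermitian norm. Then*
$$\langle E,X_{zzz}(0)\rangle=0 .$$

*Proof.* The functions $\kappa^\nu$ are uniformly bounded and converge pointwise away from $0$. By Lemma 1.4, $U^\nu\to U$ in $C^1_{\rm loc}$. Also $\lambda^\nu(0)=O(|N_\nu|^2)$. Dividing (4.2) by $|N_\nu|$ and passing to the limit gives
$$\operatorname{Re}\big(c\langle E,U_z(0)\rangle\big)\geq0.$$

For the limit map, (4.1) reads $f=LZ$, so $U=Z$. Since $\bar\partial X_z=O(|z|^2)$, we have
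$$X_z=X_{zz}(0)z+\tfrac12X_{zzz}(0)z^2+O(|z|^3).$$
Thus $U_z(0)=\frac c4X_{zzz}(0)$. It follows that $\operatorname{Re}\big(c^2\langle E,X_{zzz}(0)\rangle\big)\geq0$ for every $c\in\mathbb C$, which proves the claim. ∎

## 5. A polygon with several minimal planes

We now construct polygons $\Gamma_\delta$ that converge, as $\delta\to0$, to a triple cover of a regular polygon in the boundary of $\mathrm{AdS}_3$. We show that the symmetric surfaces they span are unstable, and deduce Theorem B.

### 5.1. The polygons

Write $\mathbb R^{4,2}=\mathbb R^2\oplus\mathbb C\oplus\mathbb R^2$, with coordinates $(t_1,t_2,u,y_1,y_2)$ and quadratic form $-t_1^2-t_2^2+|u|^2+y_1^2+y_2^2$. Let
$$\tau(t_1,t_2,u,y_1,y_2)=(t_1,t_2,-iu,-y_1,y_2).$$
Consider the curve in $S^3$ given by
$$\gamma(s)=\Big(\sqrt{1-\delta^2|y(s)|^2}\;e^{3is},\ \delta y(s)\Big),\qquad y(s)=(\cos2s,\ \sin4s).$$

We have $y(s+2\pi/3)\neq y(s)$ for all $s$. Indeed, the first coordinates agree only when $4s\equiv2\pi/3$ modulo $2\pi$, and then the second coordinates are $\pm\sqrt3/2$.

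Let $r$ be a multiple of $8$, and put $n=3r$ and $s_j=2\pi j/n$. Let $d_{jk}$ be the spherical distance between $\gamma(s_j)$ and $\gamma(s_k)$. Define
$$T_0=-\frac\pi r,\qquad T_{j+1}=T_j+(-1)^jd_{j,j+1},\qquad x_j=\frac{(\cos T_j,\ \sin T_j,\ \gamma(s_j))}{4\cos T_j}.$$
We take $\ell=4t_1$, which is invariant under $\tau$.

**Lemma 5.1.** *Let $r$ be large, and let $\delta>0$ be small depending on $r$. Then the $x_j$ form a polygon $\Gamma_\delta$ contained in a Minkowski chart, and $\tau x_j=x_{j+n/4}$.*

*For $\delta=0$, the $x_j$ span $\mathbb R^{2,2}$. In that case $a_{jk}=0$ if $k-j\equiv0,\pm1$ modulo $r$, and $a_{jk}>0$ otherwise.*

*Proof.* The sequence $d_{j,j+1}$ has the even period $n/4$. It is invariant under $j\mapsto-1-j$, which reverses parity. So its alternating sum over a period vanishes, and $T_{j+n/4}=T_j$. Hence $\tau x_j=x_{j+n/4}$.

The number $a_{jk}$ has the sign of $d_{jk}-|T_j-T_k|$. In particular, the edges are light-like. The assertions about $\delta=0$ follow, because then $T_j=-(-1)^j\pi/r$.

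If $k-j\equiv\pm1$ modulo $r$, expanding $\cos d_{jk}$ gives
$$d_{jk}=\frac{2\pi}r+\frac{\delta^2}{2\sin(2\pi/r)}\Big(|y(s_j)-y(s_k)|^2+O(r^{-2})\Big)+O_r(\delta^4).$$
For an edge, this is $2\pi/r+O(\delta^2/r)$. Therefore $|T_j+(-1)^j\pi/r|\leq C\delta^2$, with $C$ independent of $r$.

Now let $j\neq k$ be non-adjacent. There are three cases, and the constant $c>0$ below is independent of $r$.

- If $k-j\equiv\pm1$ modulo $r$, then $|y(s_j)-y(s_k)|$ is bounded below. So $d_{jk}\geq2\pi/r+cr\delta^2$, which exceeds $|T_j-T_k|$ when $r$ is large.
- If $k-j\equiv0$ modulo $r$, then $d_{jk}\geq c\delta$, while $|T_j-T_k|\leq2C\delta^2$.
- In all other cases, $a_{jk}>0$ already for $\delta=0$.

Finally, the null vector $(1,0,0,0,1)$ pairs negatively with every vertex. So the polygon lies in the corresponding Minkowski chart. ∎

### 5.2. Symmetric surfaces are unstable

Fix such an $r$. Call a weak minimal plane $X$ *invariant* if $\tau\circ X$ is a reparametrization of $X$.

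**Theorem 5.2.** *For all small $\delta>0$, no weak minimal plane spanning $\Gamma_\delta$ that arises from Theorem 3.5 is both invariant and stable.*

*Proof.* Suppose that such planes $X^\delta=\sum\psi_j^\delta x_j$ exist along a sequence $\delta\to0$.

**Step 1: the symmetry.** Fix $\delta$, and write $\tau X=X\circ\varphi$. Since $X$ is conformal, $\varphi$ is conformal or anticonformal, hence affine.

The functions $\psi_j$ and $\psi_{j+n/4}\circ\varphi$ solve the same linear equation. The two families represent the same map $\tau X$, so by Lemma 1.1 the difference of these functions is $o(\ell)$ at infinity. By the maximum principle they agree. In particular, $F\circ\varphi=iF$.

By Lemma 2.3 (1), no non-zero linear function of $F$ has a critical point. So $F$ is a local diffeomorphism. Its winding number is one, so it preserves orientation and $0$ is its only zero. It follows that $\varphi(z)=iz$. We have shown that
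$$\psi_{j+n/4}(iz)=\psi_j(z),\qquad X(iz)=\tau X(z). \tag{5.1}$$

Let $E$ be the complex vector on which $\bar u=1$, while $u,t_1,t_2,y_1,y_2$ vanish. Then $\langle E,\bar E\rangle=\frac12$. We also write $u$ and $y_1$ for the corresponding coordinates of $X$. Differentiating (5.1) at $0$ gives
$$\nabla\lambda(0)=0,\qquad X_z(0)=(\partial\bar u)(0)\,E,\qquad X_{zzz}(0)=(\partial^3u)(0)\,\bar E. \tag{5.2}$$
It also shows that $X_{zz}(0)$ lies on the complexified $y_1$-axis.

**Step 2: $X^\delta$ is not branched at $0$.** The coordinate $y_1$ is a non-zero combination of the $\psi_j$, whose coefficients have the signs of $\cos2s_j$. By Lemma 2.3 (1), it vanishes to order at most two. By (5.1), its Taylor series begins with the terms $z^2$ and $\bar z^2$. So $\partial^2y_1(0)\neq0$.

Differentiating $\langle X_z,X_z\rangle=0$ twice gives
$$\langle X_z,X_{zzz}\rangle(0)=-\langle X_{zz},X_{zz}\rangle(0)=-\big(\partial^2y_1(0)\big)^2\neq0 .$$
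Hence $X^\delta_z(0)\neq0$.

**Step 3: the limit $\delta\to0$.** Let $a^0$ and $\Phi^0$ be the data for $\delta=0$. The vector $Y^\delta(0)$ is invariant under the shift by $n/4$, and $a^0_{j,j+n/4}>0$ for all $j$. So $\ell^\delta(0)$ is bounded by (1.2).

For each $\delta$, choose a finite solution that approximates $\psi^\delta$ on larger and larger discs, with $\epsilon$ and the error tending to zero. Apply Proposition 3.3 to these solutions. Along a subsequence, $\psi^\delta\to\psi^0$, where $\psi^0$ is a solution for $a^0$ with $\ell$ proper. It satisfies (5.1). By Lemma 1.4, the corresponding map $X^0:\mathbb C\to\mathbb H^{2,1}$ is stable.

We claim that $Y^0\to\Lambda$ at infinity. Let $\xi$ be an accumulation point, so that $\Phi^0(\xi)=0$. If $\xi\notin\Lambda$, its support contains indices $j,l$ with $l-j\in\{r-1,r,r+1\}$.

Put $k=j+n/4$ and $m=l+n/4$. Since $n/4=3r/4<r-1$, the indices $j,k,l,m$ are in cyclic order. Since $\Phi^0(\xi)=0$, the entries $\xi_{j\pm n/4}$ and $\xi_{l\pm n/4}$ vanish. So the first set in Lemma 2.3 (2) is non-empty.

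By (5.1), the shift of $\xi$ by $n/4$ is also an accumulation point. So the second set is non-empty too. This contradiction proves the claim.

By Proposition 3.3, $F^0$ has winding number one, and the $\psi_j^0$ are linearly independent. Hence the image of $X^0$ spans $\mathbb R^{2,2}$, and its coordinate $u^0$ has winding number $3$ on large circles.

**Step 4: $X^0$ is branched at $0$.** The kernel of $u$ in $\mathbb R^{2,2}$ is negative definite. So the Jacobian of $u^0$ is non-zero wherever $\lambda^0>0$. By Proposition 4.2, this holds off a discrete set. Thus the Jacobian has one sign, and that sign is positive because the degree is $3$.

By (5.1), the Jacobian at $0$ equals $-|\partial\bar u^0(0)|^2$. Therefore $X^0_z(0)=0$.

By (5.1) again, $u^0$ now vanishes to order at least three. Its cubic term is harmonic, so it is a multiple of $z^3$. The coefficients of $\operatorname{Re}u^0$ have the signs of $\cos3s_j$, so Lemma 2.3 (1) gives $\partial^3u^0(0)\neq0$. By (5.2),
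$$\langle E,X^0_{zzz}(0)\rangle\neq0 .$$

**Step 5: the contradiction.** By Steps 2 and 4, the vectors $X_z^\delta(0)$ are non-zero multiples of $E$ that tend to zero. Proposition 4.3 gives $\langle E,X^0_{zzz}(0)\rangle=0$, which contradicts Step 4. ∎

*Proof of Theorem B.* Take $\Gamma_\delta$ with $\delta$ small. Let $X$ be the stable minimal plane constructed in the proof of Theorem C. By Theorem 5.2, it is not invariant. So $X$ and $\tau\circ X$ are different minimal planes spanning $\Gamma_\delta$. This proves (1).

For (2), repeat the minimization in Proposition 2.2 among the triples that are invariant under $z\mapsto iz$, combined with the shift of the arcs by $n/4$. If two points of an invariant marking collide, the marking diverges modulo Möbius transformations. So the minimum is again attained.

The function $w$ and the differential $\langle X_z,X_z\rangle\,dz^2$ are invariant. Invariant variations therefore suffice to show that both vanish. We obtain invariant finite solutions, and by Theorem 3.5 an invariant weak minimal plane. It is unstable by Theorem 5.2, so it is not congruent to $X$. ∎
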